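# Maximum overlap of orthogonal polygons in $O((nm)^{3/2})$ time, with matching combinatorial lower bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the maximum overlap under translation of two orthogonal polygons with $n$ and $m$ vertices in deterministic $O((nm)^{3/2})$ time. This improves the $O((nm)^{3/2}\log(nm))$ bound of Abrahamsen et al. (SODA 2026). We also give the first superlinear conditional lower bounds in $nm$ for this problem. It is as hard as finding a triangle in a graph with $n$ edges, even when one polygon is a square. Under the Combinatorial $k$-Clique Hypothesis, the exponent $3/2$ is optimal for combinatorial algorithms, for every polynomial relation between $n$ and $m$. The exponent $2$ is optimal in the same sense for general simple polygons.

## 1. Introduction

For polygons $P$ and $Q$ with $n$ and $m\le n$ vertices, let
$$F(\tau)=\operatorname{area}(P\cap(Q+\tau)).$$
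The *overlap problem* is to maximize $F$ over $\tau\in\mathbb R^2$. The *containment problem* asks whether $Q+\tau\subseteq P$ for some $\tau$.

### Previous results

Mount, Silverman and Wu [15] solve overlap for simple polygons in $O((nm)^2\log(nm))$ time. For orthogonal polygons, the best bound we know of is $O((nm)^{3/2}\log(nm))$, due to Abrahamsen, Bhore, Buchin, Conradi, Jin, Nusser and Rehs [1]. Orthogonal containment takes $O(nm\log(nm))$ time [13].

The only previous lower bound for orthogonal overlap is $(nm)^{1-o(1)}$, by a reduction from Orthogonal Vectors [14]. For polygons that also have diagonal edges, [1] derives a lower bound of $\max(n^2,nm^2)^{1-o(1)}$ from the 3-SUM and 5-SUM hypotheses. Both hypotheses have since been refuted [3, 8]. Fischer [12] moves many geometric 3-SUM lower bounds to another hypothesis, but explicitly does not cover those of [1].

The paper [1] asks three questions:

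- Can its algorithm be improved, or is it tight?
- Is overlap harder than containment for some class of polygons?
- What is the optimal running time for simple polygons when $m$ is large?

### New results

**Theorem 1.** *The maximum overlap of two orthogonal polygons, and a translation attaining it, can be computed deterministically in $O((nm)^{3/2})$ time on the real RAM.*

The next three theorems are unconditional reductions. Their input numbers, and the coordinates of the polygons they produce, are polynomially bounded integers. The notation $\tilde O$ hides logarithmic factors.

**Theorem 2.** *Suppose that the maximum overlap of a simple orthogonal $n$-gon and an axis-parallel square can be computed in $O(n^\theta)$ time, where $\theta\ge1$. Then:*

*(a) triangle detection, maximum-weight triangle and zero-weight triangle in graphs with $M$ edges take $\tilde O(M^\theta)$ time;*

*(b) for every fixed $j\geq 1$, $5j$-SUM on sets of size $M$ takes randomized $\tilde O(M^{2j\theta})$ time.*

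**Theorem 3.** *Fix integers $k\ge2$ and $0\le\mu\le2k-2$. Maximum-weight $3k$-clique in an edge-weighted graph on $\nu$ vertices reduces, in $\tilde O(\nu^{2k})$ time, to the overlap problem for simple orthogonal polygons with $O(\nu^{2k-\mu})$ and $O(\nu^\mu)$ vertices.*

**Theorem 4.** *Fix $k\ge2$ and let $\nu^2\le s\le\nu^{k+2}$. Detecting a $2k$-clique in a graph on $\nu$ vertices reduces, in $\tilde O(\nu^{k+2})$ time, to the containment problem for simple polygons with $O(s)$ and $O(\nu^{k+2}/s)$ vertices.*

The Combinatorial $k$-Clique Hypothesis (see [2]) states that for all $k\ge3$ and $\varepsilon>0$, no combinatorial algorithm detects a $k$-clique in $O(\nu^{k-\varepsilon})$ time. As usual, "combinatorial" is an informal term that excludes methods such as fast matrix multiplication.

**Corollary 5.** *Assume this hypothesis, fix $0<\rho\le1$ and $\varepsilon>0$, and consider polygons with at most $n$ and at most $m=n^\rho$ vertices. No combinatorial algorithm solves*

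- *orthogonal overlap in $O((nm)^{3/2-\varepsilon})$ time, or*
- *containment or overlap for simple polygons in $O((nm)^{2-\varepsilon})$ time.*

*Proof.* In Theorem 3, take $\mu=\lfloor 2k\rho/(1+\rho)\rfloor$ and $n=C\nu^{2k-\mu}$ for a large constant $C$. The size constraints hold, and $nm=O(\nu^{2k+2})$. For large $k$ we have $(2k+2)(3/2-\varepsilon)<3k$.

In Theorem 4, take $s=\lceil\nu^{(k+2)/(1+\rho)}\rceil$ and $n=Cs$. Then $nm=O(\nu^{k+2})$, and $(k+2)(2-\varepsilon)<2k$ for large $k$. Containment reduces to overlap. ∎

Theorem 2 also has consequences for unrestricted algorithms.

- Orthogonal overlap is polynomially harder than orthogonal containment, unless triangles can be detected in $M^{1+o(1)}$ time.
- An exponent $\theta<4/3$ would beat the $O(M^{2\omega/(\omega+1)})$ triangle algorithm of [4], even if the matrix multiplication exponent $\omega$ is $2$.
- Any $\theta<3/2$ would give truly subcubic algorithms for both zero-weight triangle and 5-SUM. These were found only recently, by different methods [3, 8].

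Our algorithmic gain is a logarithmic factor. Whether algebraic methods can lower the exponent $3/2$ remains open.

## 2. The algorithm

As in [1], we cut translation space into $O(nm)$ windows and turn each window into a three-dimensional problem. In [1], each window needs a new convex hull and a batch of extreme-point queries, and both steps cost a logarithmic factor. We instead describe a window by two polytopes, maintain them from window to window, and optimize over the pair in linear time.

A convex hull is always given with its face incidences. We use three known deterministic linear-time algorithms in $\mathbb R^3$.

- **(H1)** Merging the hulls of two point sets separated by a plane [17].
- **(H2)** Given a simplicial polytope with $s\ge100$ vertices, finding $\lceil s/24\rceil$ pairwise nonadjacent vertices and the hull of the remaining vertices [10].
- **(H3)** Intersecting two convex polytopes, with each output facet labelled by an input facet containing it [9, 6].

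These algorithms branch only on signs of constant-degree polynomials in $O(1)$ input coordinates. They therefore run on symbolically perturbed inputs with constant overhead.

### 2.1 Maximizing over two polytopes

For $u,v\in\mathbb R^3$ define
$$G(u,v)=u_1v_2+u_2v_1+u_3+v_3 .$$
This function is symmetric, and affine in each argument. Call a pair of finite sets $U,V$ *generic* if neither contains four coplanar points and the values of $G$ on $U\times V$ are distinct.

**Lemma 6.** *Given the hulls of a generic pair $U,V$, the maximizer of $G$ on $U\times V$ can be found in $O(|U|+|V|)$ time.*

*Proof.* Discard the points that are not hull vertices. If either set has fewer than 100 points, use brute force. Otherwise assume by symmetry that $|U|\ge|V|$.

Use (H2) to remove an independent set $S$ from $U$, leaving $U'$. Recursively find the maximum $M=G(u^*,v^*)$ over $U'\times V$. Call $(u,v)\in U\times V$ *improving* if $G(u,v)>M$. Every improving pair has $u\in S$. We will list all improving pairs in linear time.

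If an affine function takes distinct values on the vertices of a polytope, then the vertices where it exceeds $M$ induce a connected subgraph. Indeed, each has an increasing path to the top vertex. This has two consequences.

1. Each $v$ is in at most one improving pair, because its partners form a connected subset of the independent set $S$.
2. The partners of each $u$ form a connected subgraph of the hull of $V$.

Suppose we know one partner for every $u$ that has any. By (2), graph searches then find all improving pairs. By (1), their total cost is $O(|U|+\sum_v\deg v)=O(|U|+|V|)$.

To find these first partners, consider the polyhedron
$$E=\{z: G(z,v)\le M\text{ for all }v\in V\}
=\Big\{z:z_3\le M-\max_{v\in V}(z_2v_1+z_1v_2+v_3)\Big\}.$$
It is dual to the upper hull of $V$, so it can be built in linear time, with facets labelled by points of $V$. Clip it to a box whose interior contains $U$, and compute $K=E\cap\operatorname{conv}U$ by (H3).

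The polytope $K$ is three-dimensional because it contains $U'$. Each of its facets is labelled either by a triangle of $\operatorname{conv}U$ or by a point of $V$. Genericity makes the label unique. For every edge of $K$ between a facet labelled by a triangle and a facet labelled by some $v$, test the triangle's three vertices against $v$.

We claim that this finds a partner for every $u$ that has one. Such a $u$ lies outside $E$. It has at least three neighbours, all in $U'$, so it has a neighbour $u'\ne u^*$. By genericity, $G(u',v)<M$ for all $v$, so $u'$ is interior to $E$. The segment $u'u$ therefore leaves $E$ at a point $z$ strictly between $u'$ and $u$. Then $u'z$ is an edge of $K$, and $z$ is a vertex of $K$.

Exactly two triangles of $\operatorname{conv}U$ contain $z$. Both have $u$ as a vertex, and both give facets of $K$ at $z$. The vertex $z$ lies on at least three facets of $K$. Hence one of these two facets shares an edge at $z$ with a facet labelled by some $v\in V$. So $(u,v)$ is tested. It is improving because $G(u',v)<M=G(z,v)$.

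Return the best improving pair, or $(u^*,v^*)$ if there is none. With $s=|U|+|V|$, the running time satisfies $T(s)\le T(47s/48)+O(s)$, so it is $O(s)$. ∎

### 2.2 Maintaining hulls under shears

A *shear* is a map
$$(t,\phi,f)\mapsto(t,\ \phi+\ell_1(t),\ f+\ell_2(t)),$$
where $\ell_1$ and $\ell_2$ are affine. It is an affine map of determinant 1, so it preserves the face incidences of a hull.

In our application, $U$ consists of points $(x,\phi,f)$ with distinct $x$, and $V$ consists of points $(y,\psi,g)$ with distinct $y$. To make them generic, we use a positive infinitesimal $\zeta$, in the manner of [11]. Replace the points by
$$(x,\ \phi+\zeta x^2,\ f+\zeta x^3+\zeta^2x)\qquad\text{and}\qquad(y,\ \psi+\zeta y^2,\ g+\zeta y^3+\zeta^3y).$$

The orientation determinant of four points from one set has a Vandermonde determinant as its $\zeta^2$-coefficient, so it is nonzero. The $\zeta^2$- and $\zeta^3$-coefficients of $G$ are $x$ and $y$, so all values of $G$ are distinct. The constant term of $G$ is unchanged, so the perturbed maximizer is also an unperturbed maximizer. The perturbation commutes with shears, and we leave it implicit from now on.

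The next lemma uses the technique of Overmars [16].

**Lemma 7.** *A list of $r$ such points, sorted by first coordinate, can be preprocessed in $O(r\log(2r))$ time to support each of the following in $O(r)$ time:*

- *applying a shear to a suffix of the list;*
- *reporting the hull of a contiguous sublist.*

*Proof.* Store the coordinates in an array, and build a balanced binary tree over it. Each node stores the face incidences of the hull of its points, computed by (H1).

To shear a suffix, first update the array. Nodes entirely inside or entirely outside the suffix remain valid. The other nodes lie on one root-to-leaf path. Rebuild them from the bottom up by (H1). Their sizes sum to $O(r)$.

A contiguous sublist splits into a left part and a right part. Each part is a union of tree nodes whose depths strictly increase toward the outer end of that part. Merge each part starting from its outer end, and then merge the two results. The costs again form geometric sums. ∎

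### 2.3 Proof of Theorem 1

Almost everywhere, the indicator function of $P$ is a signed sum of the quadrants $\{z\ge p\}$, one for each corner $p$. To see this, add the upward half-strip of every bottom edge, subtract that of every top edge, and write each half-strip as a difference of two quadrants. Likewise, the indicator of $Q$ is a signed sum of quadrants $\{z\le q\}$.

Multiplying these sums and integrating gives
$$F(x,y)=\sum_{k=1}^{N}w_k\,(x-a_k)_+\,(y-b_k)_+ .\tag{1}$$
Here $N\le nm$, $w_k=\pm1$, $t_+=\max(t,0)$, and $(a_k,b_k)$ ranges over the differences $p-q$.

Let $X=\{a_k\}$ and $Y=\{b_k\}$. The function $F$ vanishes outside the bounding box of $X\times Y$, and on each grid rectangle it is affine in each variable. So its maximum is attained on $X\times Y$.

Set $r=\lceil\sqrt N\rceil$. Split $X$ into $O(\sqrt N)$ *columns* and $Y$ into $O(\sqrt N)$ *rows*, each with at most $r$ consecutive values. For each column $I$ and row $J$, cut $J$ into *runs* by starting a new run at every $b_k$ with $(a_k,b_k)\in I\times J$. For each run $J'$, call $I\times J'$ a *window*. Each term causes at most one cut, so there are $O(N)$ windows.

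Let $(x,y)\in I\times J'$. Then $F(x,y)$ is the sum of $w_k(x-a_k)(y-b_k)$ over the terms with $a_k\le x$ and $b_k\le y$. These terms fall into three classes.

1. Terms with $a_k<\min I$ and $b_k<\min J$. Their sum is a polynomial $A+Bx+Cy+Dxy$ that depends only on $I$ and $J$. Two-dimensional prefix sums give all these polynomials in $O(N)$ time.
2. Terms with $a_k<\min I$ and $\min J\le b_k\le y$. This condition does not involve $x$, so their sum has the form $\psi(y)x+g(y)$.
3. Terms with $\min I\le a_k\le x$ and $b_k\le y$. By the choice of runs, $b_k\le y$ is equivalent here to $b_k\le\min J'$. So their sum has the form $\phi(x)y+f(x)$.

On this window, therefore,
$$F(x,y)=G\Big(\big(x,\ \phi(x)+Dx+C,\ f(x)+Bx+A\big),\ \big(y,\ \psi(y),\ g(y)\big)\Big).\tag{2}$$

We keep the structure of Lemma 7 for the points $(x,\phi(x),f(x))$ of each column and for the points $(y,\psi(y),g(y))$ of each row. All four functions start at zero.

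Inserting term $k$ into the column containing $a_k$ adds
$$\big(0,\ w_k(x-a_k),\ -w_kb_k(x-a_k)\big)$$
to the points with $x\ge a_k$. This is a shear of a suffix. Inserting the term into the row containing $b_k$ is symmetric.

Process the columns from left to right, and the windows in each column from bottom to top. For the window $I\times J'$:

1. Insert all terms with $a_k\in I$ and $b_k=\min J'$ into column $I$.
2. Extract the hull of column $I$ and the hull of the sublist $J'$ of row $J$.
3. Apply the shear in (2) to the extracted column hull, and use Lemma 6.

After finishing column $I$, insert every term with $a_k\in I$ into its row.

When a window is processed, its row and column structures hold exactly the sums for classes 2 and 3. So we obtain the maximum of $F$ on every window.

Sorting and initialization take $O(N\log N)$ time. There are $2N$ insertions and $O(N)$ windows, each costing $O(r)$. The total time is $O(N^{3/2})$. ∎

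## 3. Two tools for the reductions

We first build unions of interior-disjoint axis-parallel rectangles, dropping any of zero area. Their coordinates are *small*: they are rationals of polynomial magnitude with a common denominator of polynomial size. A final scaling makes them integers. If an algorithm returns only an optimal translation, (1) gives its value in $O(nm)$ time.

**Lemma 8 (connecting).** *Given $s$ such rectangles and an inverse-polynomial $\eta>0$, one can construct in $\tilde O(s)$ time a simple orthogonal polygon with $O(s)$ vertices and small coordinates whose symmetric difference with their union has area at most $\eta$.*

*Proof.* Scale and translate so that the rectangles have integer corners in $[1,K]^2$, and rescale $\eta$ accordingly. Choose an inverse-polynomial $\delta<1/(2s+3)$ with $6sK\delta\le\eta$. Shrink every rectangle by $\delta$ on each side, and add the spine $[-\delta,0]\times[0,K]$.

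Suppose rectangle $i\in\{1,\dots,s\}$ originally had its bottom at height $h_i$. Attach to it a corridor with vertical range $[h_i+2i\delta,\ h_i+(2i+1)\delta]$. The corridor runs left until it meets another shrunken rectangle or the spine.

The vertical ranges of the corridors are pairwise disjoint. Each is either disjoint from, or strictly inside, the vertical range of any shrunken rectangle. The pieces are thus glued along segments in a tree rooted at the spine, so their union is a simple polygon. A sweep constructs it. The symmetric difference has area at most $6sK\delta$. ∎

Applying Lemma 8 to $P$ or to $Q$ changes each value of $F$ by at most $\eta$. In both constructions below, the optimum is a known constant plus a multiple of a known inverse polynomial. We can therefore recover it by rounding.

The next lemma confines the translation, like the anchor gadget of [1].

**Lemma 9 (anchoring).** *Suppose that*
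$$F(\tau)=\operatorname{area}\big([W,L]^2\cap([0,L]^2+\tau)\big)+F_1(\tau),$$
*where $0\le F_1\le\kappa$ and $F_1$ is $\kappa$-Lipschitz in the maximum norm. If $L-W>\kappa\ge1$, then every maximizer of $F$ lies in $[0,W]^2$. On that square the first summand is constant.*

*Proof.* On $[0,W]^2$ the first summand equals $(L-W)^2$. Let $\tau$ have distance $d>0$ from this square, and move it to its coordinatewise projection onto the square. The first summand gains at least $(L-W)\min(d,L-W)$. The second loses at most $\kappa\min(d,1)$, which is smaller. ∎

The overlap of a $w\times h$ rectangle with a translate of any other rectangle is at most $wh$, and is $(w+h)$-Lipschitz. In our constructions, every pair of rectangles contributing to $F_1$ includes one whose dimensions do not depend on $L$. So $\kappa$ is independent of $L$, and a polynomially large $L$ suffices.

## 4. Hardness with a square

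We reduce from the following problem.

**Shifted Triangle.** The input consists of:

- sets $A_1,\dots,A_p,B_1,\dots,B_p\subseteq\{0,\dots,R\}$, where $R\ge1$;
- a set $E\subseteq\{1,\dots,p\}^2$, with an integer shift $s_{ab}\in[-R,R]$ for each $(a,b)\in E$;
- weights $\alpha(a,u),\beta(b,v),\gamma(a,b)\in\{0,\dots,R\}$ for $u\in A_a$, $v\in B_b$ and $(a,b)\in E$.

A *solution* is a tuple $(a,b,u,v)$ with $(a,b)\in E$, $u\in A_a$, $v\in B_b$ and $u-v=s_{ab}$. The task is to find the largest weight $\alpha(a,u)+\beta(b,v)+\gamma(a,b)$ of a solution, or to report that there is none. The size of the instance is $n=p+|E|+\sum|A_a|+\sum|B_b|$, and we assume $R=n^{O(1)}$.

**Lemma 10.** *Shifted Triangle reduces in $\tilde O(n)$ time to the overlap problem for a simple orthogonal $O(n)$-gon and a square.*

*Proof.* We may assume that some $A_a$ and some $B_b$ are nonempty. Divide the weights by $8R$, so that each lies in $[0,1/8]$. Put $D=10R^2$ and $W=D(p+1)$.

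The translation $(Da+u,\ Db+v)$ will represent $(a,b,u,v)$. Its overlap will include the penalty $-\frac12(u-v-s_{ab})^2$. The corners of the square supply the mixed terms of this penalty, and its sides supply the rest.

**Mixed terms.** For a point or interval $I$, let $\Pi_{I,h}(t)=(h-\operatorname{dist}(t,I))_+$. For $(a,b)\in E$, write $s=s_{ab}$ and $c=s^2/2+\gamma(a,b)\le R^2$. Define
$$T_{ab}(u,v)=\Pi_{2R+s,\,3R}(u)\,\Pi_{2R-s,\,3R}(v)+\Pi_{[-2R,6R],\,c}(u)\,\Pi_{[-2R,6R],\,1}(v).$$
This function is supported in $[-3R^2,7R^2]^2$. For $u,v\in[0,R]$,
$$T_{ab}(u,v)=(u+R-s)(v+R+s)+\tfrac12s^2+\gamma(a,b).\tag{3}$$

Each of the two products has mixed derivative $\pm1$ on four rectangles and $0$ elsewhere. The rectangles of the first product lie inside $[-2R,6R]^2$, and those of the second lie outside it.

Let $T(x,y)=\sum_{(a,b)\in E}T_{ab}(x-Da,\ y-Db)$. The summands have interior-disjoint supports. Hence there are unions $S_+,S_-\subseteq[0,W]^2$ of $O(n)$ interior-disjoint rectangles such that
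$$T(x,y)=\operatorname{area}\big(S_+\cap([0,x]\times[0,y])\big)-\operatorname{area}\big(S_-\cap([0,x]\times[0,y])\big).$$

Let $Q=[0,L]^2$, with $L$ chosen below. Put the square $[W,L]^2$ and the sets $S_++(L,L)$ and $S_-+(0,L)$ into $P$. For $(x,y)\in[0,W]^2$, the last two sets contribute
$$C(x,y)=T(x,y)+h(y),\qquad\text{where }h(y)=\operatorname{area}\big(S_-\cap([0,W]\times[0,y])\big).$$
The function $C$ is $\Lambda$-Lipschitz in each variable, with $\Lambda=2W$.

**One-variable terms.** For $u\in A_a$ and $v\in B_b$, set
$$f_{a,u}=\alpha(a,u)-\tfrac12(u+R)^2,\qquad g_{b,v}=\beta(b,v)-\tfrac12(v+R)^2-h(Db+v).$$
Define
$$f(x)=\max_{a,u}\big(f_{a,u}-\Lambda|x-Da-u|\big),\qquad g(y)=\max_{b,v}\big(g_{b,v}-\Lambda|y-Db-v|\big).$$
These functions have $O(n)$ linear pieces, each of slope $\pm\Lambda$, and small breakpoints. They and the required values of $h$ can be computed by sorting and scanning.

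For every maximal interval $I\subseteq[0,W]$ on which $f$ increases, add $(L+I)\times[W,W+2\Lambda]$ to $P$. Also add $[0,W]\times[W,W+\Lambda]$. If $L\ge W+2\Lambda$ and $(x,y)\in[0,W]^2$, these rectangles contribute
$$\int_0^x(f'(t)+\Lambda)\,dt+\Lambda(W-x)=f(x)-f(0)+\Lambda W.$$
Add the corresponding rectangles for $g$, with the axes exchanged. All rectangles of $P$ are interior-disjoint.

**The optimum.** Choose $L\ge W+2\Lambda$ large enough for Lemma 9. Up to a known additive constant, the maximum overlap is then
$$\max_{(x,y)\in[0,W]^2}\big(f(x)+g(y)+C(x,y)\big)=\max_{a,u,b,v}\big(f_{a,u}+g_{b,v}+C(Da+u,\ Db+v)\big).$$
Here "$\ge$" is immediate, and "$\le$" follows from the Lipschitz bound on $C$.

If $(a,b)\notin E$, the expression on the right is at most $\frac14-R^2<0$. If $(a,b)\in E$, then by (3) it equals
$$-\tfrac12(u-v-s_{ab})^2+\alpha(a,u)+\beta(b,v)+\gamma(a,b).$$
For a solution, this is its nonnegative weight. For any other tuple it is at most $-\frac12+\frac38<0$. All these values are multiples of $1/(8R)$, so Lemma 8 completes the reduction. ∎

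**Proof of Theorem 2.** (a) Delete isolated vertices, number the others from 1, and let $E$ be the set of ordered adjacent pairs.

For triangle detection and maximum-weight triangle, let $A_a=B_a$ be the neighbourhood of $a$, and let all shifts be zero. Take $\alpha,\beta,\gamma$ to be the edge weights, shifted to be nonnegative.

For zero-weight triangle, choose an integer $K>3\max|w|$ and set
$$A_a=\{cK+w(a,c):c\sim a\},\qquad B_b=\{cK-w(b,c):c\sim b\},\qquad s_{ab}=-w(a,b).$$
The solutions are exactly the zero-weight triangles. Each instance has size $O(M)$.

(b) Group the $5j$ sets into groups of $2j$, $2j$ and $j$, and form sumsets with suitable signs. The problem becomes that of finding $u-v=s$ with $u\in A$, $v\in B$ and $s\in S$, where $|A|,|B|\le M^{2j}$ and $|S|\le M^j$. Shift $A$ and $B$ by a common constant to make them nonnegative.

Choose a random prime $p\in[M^j\log^2M,\ 2M^j\log^2M]$. Keep only the elements of $S$ that are alone in their residue class modulo $p$. The range contains $\Omega(M^j\log M)$ primes, and only $O(1)$ of them divide any given nonzero difference. So each fixed element of $S$ survives with probability $1-o(1)$.

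Let $A_a$ and $B_b$ be the residue classes of $A$ and $B$ modulo $p$. For each surviving $s$ and each pair with $a-b\equiv s\pmod p$, put $(a,b)$ in $E$ with shift $s$. No pair receives two shifts. The instance has size $\tilde O(M^{2j})$, and its solutions are exactly the original solutions whose $s$ survived. ∎

## 5. Orthogonal polygons of all sizes: proof of Theorem 3

We encode a clique in the digits of the translation and divide the digits between the two polygons. This idea follows Chan's lower bound for the Hausdorff distance under translation [7]. Constants in this section may depend on $k$.

Let the vertex set be $\{0,\dots,\nu-1\}$. Give weight zero to non-edges and to pairs $(i,i)$, and add a sufficiently large common number to every edge weight. It then suffices to maximize $\sum_{i<j}w(z_i,z_j)$ over all $3k$-tuples $z$ of vertices. Scale the weights so that this sum always lies in $[0,1/4]$.

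Put $R=\nu^k$, and identify $k$-tuples with the integers in $[0,R)$ written in base $\nu$. Call a nonnegative function of $2k$ digits *elementary* if it depends on at most two of them. The objective has the form
$$\Phi(a,c)+\Psi(b,c)+\Gamma(a,b),\qquad a,b,c\in\{0,\dots,R-1\},$$
where each of $\Phi,\Psi,\Gamma$ is a sum of $O(1)$ elementary functions.

Put $W=4R^2$. Call a number *valid* if it equals $4Ra+u$ with $a,u\in\{0,\dots,R-1\}$.

**Gadgets.** A gadget is specified by:

- a linear map $\pi$ from digit vectors $z\in\{0,\dots,\nu-1\}^{2k}$ to the plane;
- a rectangle $S(z)$ that depends on at most two digits;
- a fixed rectangle $S'$.

Choose $\mu$ digit positions on which $S(z)$ does not depend. Write $z=z'+z''$, where $z''$ is supported on these positions and $z'$ on the others. The gadget puts the $\nu^{2k-\mu}$ rectangles $S(z')+\pi(z')$ into $P$, and the $\nu^\mu$ rectangles $S'-\pi(z'')$ into $Q$.

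In every use below, the rectangles of each family are no wider than their spacing, and so are interior-disjoint. The overlap function of the gadget is therefore
$$\tau\mapsto\sum_z\operatorname{area}\big(S(z)\cap(S'+\tau-\pi(z))\big).\tag{4}$$

**Mixed terms.** Use $\pi(a,b)=(4Ra,4Rb)$ in the following gadgets:

- one with $S=[0,R]^2$ and $S'=[-R,0]^2$;
- for each elementary summand $e$ of $\Gamma$, one with $S(z)=[0,e(z)]\times[0,1]$ and $S'=[-R,1]^2$.

At a translation $(4Ra+u,\ 4Rb+v)$ with valid coordinates, only $z=(a,b)$ contributes to (4). The first gadget gives $uv$, and the others together give $\Gamma(a,b)$. Let $C(x,y)$ be the sum of the overlap functions of these gadgets. It has a polynomially bounded integer Lipschitz constant $\lambda\geq1$.

**One-variable terms.** Write $u=\sum_{i<k}u_i\nu^i$, and define
$$f_{a,u}=\lambda W+\sum_{0\le i,j<k}\big(R^2-\tfrac12\nu^{i+j}u_iu_j\big)+\Phi(a,u)
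=\lambda W+k^2R^2-\tfrac12u^2+\Phi(a,u).$$
This is a sum of $O(1)$ elementary functions, and it is at least $\lambda W$.

For each of these summands $e$, use the gadget with
$$\pi(a,u)=(4Ra+u,\ 0),\qquad S(z)=[0,\tfrac12]\times[0,2e(z)],\qquad S'=[0,\tfrac12]\times[-W,\ 2\max e].$$
On $[0,W]^2$, their overlap functions add up to
$$f(x)=\sum_{a,u}f_{a,u}\,\big(1-2|x-4Ra-u|\big)_+ .$$
Exchanging the axes and replacing $\Phi$ by $\Psi$ gives gadgets for a corresponding function $g(y)$.

**Assembly.** Choose $K\ge W$ such that every gadget lies in $[-K,K]^2$. Shift both parts of gadget $i$ by $(4Ki,0)$. Add $[W,L]^2+(0,4K)$ to $P$ and $[0,L]^2+(0,4K)$ to $Q$.

For translations in $[0,W]^2$, different gadgets meet neither each other nor these two squares. Choose $L$ by Lemma 9. Up to a known constant, the maximum overlap is then the maximum of $f(x)+g(y)+C(x,y)$ over $[0,W]^2$.

Move $x$ to a nearest valid number, at distance $d\le W$. This increases $f$ by at least $\lambda W\min(1,2d)\ge\lambda d$, and decreases $C$ by at most $\lambda d$. The same holds for $y$. So some maximizer has valid coordinates $(4Ra+u,\ 4Rb+v)$. At such a point the value is
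$$2(\lambda W+k^2R^2)-\tfrac12(u-v)^2+\Phi(a,u)+\Psi(b,v)+\Gamma(a,b).$$

We have $\Phi(a,u)+\Gamma(a,b)\le\frac14$ and $\Psi(b,v)\le\frac14$. Thus a point with $u\ne v$ is no better than any point with $u=v$, and the maximum reveals the optimum clique weight.

There are $O(1)$ gadgets. Applying Lemma 8 to $P$ and to $Q$ gives polygons of the claimed sizes. ∎

## 6. General simple polygons: proof of Theorem 4

**Encoding a clique by congruences.** We may assume that $\nu$ is large. Choose distinct primes $p_1,\dots,p_k,q_1,\dots,q_k\in[\nu,2\nu]$, and put
$$W=(2\nu)^k,\qquad M_0=4\nu^2,\qquad\delta=1/(4M_0).$$
An integer point $(x,y)$ encodes the $2k$ residues $x\bmod p_i$ and $y\bmod q_j$. By the Chinese remainder theorem, every $2k$-tuple of vertices is encoded by a point of $[0,W]^2$.

A *constraint* has the form $t(x,y)\in Z$. Here $t(x,y)=\lambda x+\lambda'y$ has integer coefficients with $1\le\lambda\le M_0$ and $0\le\lambda'\le M_0$, and $Z\subseteq\mathbb Z$ has a period of at most $M_0$.

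Consider any two of the $2k$ primes. Let $p$ be the product of those that are among the $p_i$, and $q$ the product of those among the $q_j$. An empty product is 1. The residue of $qx+py$ modulo $pq$ determines $x\bmod p$ and $y\bmod q$. So one constraint with $t=qx+py$ expresses that the two encoded residues are adjacent vertices.

Take these $\binom{2k}{2}$ constraints, together with $x\in\mathbb Z$ and $x+y\in\mathbb Z$. If the graph has a $2k$-clique, the system has a solution in $[0,W]^2$. Conversely, every solution gives a $2k$-clique.

Approximate solutions suffice. Suppose a real point $(x,y)$ satisfies $t(x,y)\in Z+[0,\delta)$ for every constraint. By the last two constraints, it lies within $\delta$ of an integer point in each coordinate. Rounding to that point changes each $t$ by less than $2M_0\delta=\frac12$. Since $\frac12+\delta<1$, the rounded point is an exact solution.

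**One pair of combs per constraint.** We use combs in the style of Barequet and Har-Peled [5]. Fix a constraint. On $[0,W]^2$ we have $0\le t\le T:=2M_0W$. Let $\ell\in[s,s+M_0]$ be a multiple of the period of $Z$.

For each component $I$ of positive length of $[0,\ell]\setminus(Z+(0,\delta))$, define a *notch*
$$\{(x,y):t(x,y)\in I,\ \ W+2\le y\le2W+3\}.$$
For each integer $0\le j\le T/\ell$, define a *needle*
$$\{(x,y):t(x,y)\in[-j\ell,\ -j\ell+\delta],\ \ 1\le y\le W+3\}.$$
There are $O(s)$ notches and $O(\nu^{k+2}/s)$ needles.

Translate the needles by $\tau\in[0,W]^2$. Every needle and every notch then spans the heights $[W+2,W+3]$. Hence a needle and a notch have intersecting interiors exactly when their $t$-intervals do. This gives two implications.

- If $t(\tau)\in Z$, then $t(\tau)-j\ell\in Z$ for all $j$. So no needle meets the interior of a notch.
- If no needle meets the interior of a notch, take $j=\lfloor t(\tau)/\ell\rfloor$. The interval of this needle starts in $[0,\ell)$, so it must start in $Z+[0,\delta)$. Thus $t(\tau)\in Z+[0,\delta)$.

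**The polygons.** Choose a polynomially bounded $K$ such that all notches, and all needles under all translations in $[0,W]^2$, lie in the strip $|x|\le K$. Number the constraints $1,\dots,c$, where $c=O(k^2)$. Shift the notches and needles of constraint $i$ by $(3Ki,0)$, and put $X=3K(c+1)$.

Let $P$ be the closure of the rectangle $[0,X+W]\times[0,2W+3]$ with all notches removed. Let $Q$ be the bar $[0,X]\times[0,1]$ together with all needles. Both are simple polygons with small coordinates and the claimed numbers of vertices.

The polygon $Q+\tau$ lies in the enclosing rectangle of $P$ exactly when $\tau\in[0,W]^2$. For such $\tau$, the bar lies below all notches, and pieces from different constraints do not meet. By the two implications above, an exact solution in $[0,W]^2$ gives $Q+\tau\subseteq P$, and $Q+\tau\subseteq P$ gives an approximate solution. So a translate of $Q$ fits in $P$ if and only if the graph has a $2k$-clique. ∎

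## References

1. M. Abrahamsen, S. Bhore, M. Buchin, J. Conradi, C. Jin, A. Nusser, C. Rehs. Algorithms and lower bounds for the maximum overlap of two polygons under translation. *SODA 2026*, 5624–5640. arXiv:2510.05896.
2. A. Abboud, A. Backurs, V. Vassilevska Williams. If the current clique algorithms are optimal, so is Valiant's parser. *SIAM J. Comput.* 47, 2018.
3. J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
4. N. Alon, R. Yuster, U. Zwick. Finding and counting given length cycles. *Algorithmica* 17, 1997.
5. G. Barequet, S. Har-Peled. Polygon containment and translational min-Hausdorff-distance between segment sets are 3SUM-hard. *Int. J. Comput. Geom. Appl.* 11, 2001.
6. T. M. Chan. A simpler linear-time algorithm for intersecting two convex polyhedra in three dimensions. *Discrete Comput. Geom.* 56, 2016.
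7. T. M. Chan. Minimum $L_\infty$ Hausdorff distance of point sets under translation: generalizing Klee's measure problem. *SoCG 2023*.
8. T. M. Chan, R. Itakura, Z. Ma, Y. Yu. 3SUM made simpler (without matrix multiplication), $k$-SUM hypothesis refuted for odd $k$, and real 3SUM/APSP derandomized. arXiv:2610.42012, 2026.
9. B. Chazelle. An optimal algorithm for intersecting three-dimensional convex polyhedra. *SIAM J. Comput.* 21, 1992.
10. D. P. Dobkin, D. G. Kirkpatrick. A linear algorithm for determining the separation of convex polyhedra. *J. Algorithms* 6, 1985.
11. I. Z. Emiris, J. F. Canny. A general approach to removing degeneracies. *SIAM J. Comput.* 24, 1995.
12. N. Fischer. Beyond 3SUM-hardness for geometric problems. arXiv:2610.32162, 2026.
13. A. Hernández-Barrera. Algorithms for deciding the containment of polygons. *Inf. Process. Lett.* 59, 1996.
14. M. Künnemann, A. Nusser. Polygon placement revisited: (degree of freedom + 1)-SUM hardness and an improvement via offline dynamic rectangle union. *SODA 2022*.
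15. D. M. Mount, R. Silverman, A. Y. Wu. On the area of overlap of translated polygons. *Comput. Vis. Image Underst.* 64, 1996.
16. M. H. Overmars. Dynamization of order decomposable set problems. *J. Algorithms* 2, 1981.
17. F. P. Preparata, S. J. Hong. Convex hulls of finite sets of points in two and three dimensions. *Commun. ACM* 20, 1977.
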